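\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\pos}[1]{\left(#1\right)^{+}}

\title{The Matchoid Prophet Inequality by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
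\maketitle

\begin{abstract}
In a prophet inequality problem, independent random values are revealed one
by one, and an algorithm must choose a feasible set of them without seeing the
future. MacRury, Nuti and Vondr\'ak recently showed that under a $k$-matchoid
constraint the algorithm can collect a $\frac1{k+1}$ fraction of the ex-ante
optimum in adversarial order. Their proof coordinates the principal partitions
of all the matroids through a fixed point.

We give a short proof that uses neither. One backward pass over the arrival
order assigns weights to the elements, and each matroid then charges an
arriving element for the future weight it displaces. The analysis consists of
one circuit exchange and one telescoping sum. It applies directly to arbitrary
distributions, and the only subroutine is the matroid greedy algorithm. We
also give a short proof for the case in which the order is hidden from the
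algorithm. That proof keeps the potential function of MacRury, Nuti and
Vondr\'ak, but needs no principal partitions or subdifferentials.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the prophet inequality problem has a ground set $N$ of $n$
elements, a family of feasible subsets, and independent nonnegative values
$(W_i)_{i\in N}$ with known distributions. The values are shown in an order
chosen by an adversary, and each element must be kept or discarded on the
spot. The kept set must be feasible. Its expected value is compared with that
of the best feasible set in hindsight or, more ambitiously, with the
\emph{ex-ante} optimum, which has to respect the constraints only on average.
Lee and Singla \cite{LS18} showed that a guarantee of the second kind also
yields an online contention resolution scheme (OCRS).

The best possible ratio is $\frac12$ for a single item \cite{KS77}, and it
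remains $\frac12$ for a matroid \cite{KW12,LS18}. For the intersection of $k$
matroids, Kleinberg and Weinberg \cite{KW12} obtained $\frac1{4k-2}$, and
Feldman, Svensson and Zenklusen \cite{FSZ16} obtained $\frac{1}{(e+o(1))k}$.
Correa et al.\ \cite{CCFPW22} reached $\frac1{k+1}$ for $k$ partition
matroids, using item prices given by a fixed point.

MacRury, Nuti and Vondr\'ak \cite{MNV26} proved the ratio $\frac1{k+1}$ for all
$k$-matchoids, building on the single-matroid algorithm of Kalantarzadeh and
Pashkovich \cite{KP26}. The current version of \cite{KP26} also proves this
ratio for intersections of $k$ matroids. Both proofs replace each matroid by a
direct sum of minors, read off from a principal partition. The partitions
determine the prices and the prices determine the partitions. This circle is
closed by convex minimization in \cite{MNV26} and by Brouwer's theorem in
\cite{KP26}. A decomposition into minors also underlies the recent result of
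Abdi et al.\ \cite{ABHM26} for one matroid and an almighty adversary.

\subsection{Our Results}

We reprove Theorem~1.1 of \cite{MNV26}. As there, the benchmark $\EA$ is the
ex-ante optimum over the relaxation $\cP_\cap$ (Section~\ref{sec:exante}),
which is at least the usual ex-ante optimum. We first work in the fixed-order
model of \cite[Appendix~A.1]{MNV26}, where the adversary commits to an order
and the algorithm is told what it is.

\begin{theorem}\label{thm:main}
For every $k$-matchoid and every fixed arrival order, there is a deterministic
online algorithm with expected reward at least $\EA/(k+1)$. It makes at most
$4kn$ calls to the matroid greedy algorithm and evaluates one expectation of
the form $\E\pos{W_i-s}$ for each element $i$.
\end{theorem}

The usual duality argument, recalled in Appendix~\ref{sec:ocrs}, gives the
following.

\begin{corollary}\label{cor:ocrs}
For every $k$-matchoid, every fixed order and every $\bx\in\cP_\cap$, there is
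a $\frac1{k+1}$-selectable OCRS on input $\bx$.
\end{corollary}

Our algorithm looks at the order, whereas those of \cite{MNV26,KP26} do not.
So that this feature is not lost, we also prove the order-oblivious form of
the theorem.

\begin{theorem}\label{thm:oblivious}
The ratio $\frac1{k+1}$ against $\EA$ is also achieved by a deterministic
algorithm that does not know the order. For rational distributions with finite
support, it runs in polynomial time.
\end{theorem}

The proof of Theorem~\ref{thm:main} is a new argument. The proof of
Theorem~\ref{thm:oblivious} is a shortening of the argument in \cite{MNV26},
whose potential function it uses. Neither proof relies on any lemma of that
paper. We do not treat its random-order theorem or its batched extension.

\subsection{Our Techniques}

Like \cite{CCFPW22,KP26,MNV26}, we attach a surplus $p_i$ to each element and
show that the algorithm earns at least $\sum_ip_i$, while
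$\EA\le(k+1)\sum_ip_i$. In those papers the price of an element accounts for
the surplus of every element it competes with, which is why a fixed point
appears. But accepting an element can only hurt elements that arrive later. If
we charge it for those alone, the definitions become a recursion that runs
from the last element to the first.

Backward recursions of this kind are known for capacity constraints. Ma,
Rusmevichientong, Sumida and Topaloglu \cite{MRST20} use one to obtain
$\frac1{k+1}$ in network revenue management. Baek and Ma \cite{BM19} use one to
price a conflict graph, alongside a single matroid priced as in \cite{KW12}.
Our recursion for matroids is the local-ratio update of Garg, Jordan and
Svensson \cite{GJS23}, who extended the streaming matching algorithm of Paz
and Schwartzman \cite{PS17} to matroid intersection. We run it on the reversed
order and replace the gain of an element by its expected gain.

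The analysis in \cite{GJS23} is offline, and it rests on matroid kernels,
which do not extend to three matroids. We use the weights differently: they
define adaptive prices in the manner of Kleinberg and Weinberg \cite{KW12}.
The monotonicity of such prices (Lemma~\ref{lem:prices}(ii)) and the split of
the reward into revenue and utility are also ideas from \cite{KW12}. Our
contribution is this combination, together with the identity
\eqref{eq:revenue} that makes it work for every $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$. For a
vector $\bz$ we put $z(S):=\sum_{i\in S}z_i$, and for a number $a$ we put
$a^+:=\max\{a,0\}$. Prices may be infinite, with $\pos{a-\infty}=0$. The set
accepted by an algorithm is $I$, and its reward is $W(I)$.

\subsection{Matroids and Matchoids}

A \emph{$k$-matchoid} is a family of matroids $\cM_h=(N_h,\cI_h)$, $h\in H$,
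such that for each $i\in N$ the set $H(i):=\{h:i\in N_h\}$ has between $1$ and
$k$ members. A set $A\subseteq N$ is \emph{feasible} if $A_h:=A\cap N_h$
belongs to $\cI_h$ for every $h$. The matroids are given by independence
oracles. We use the following standard exchange property.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $B$ and $J+i$ be independent in a matroid, with $i\notin B\cup J$. Then
there is a set $Z\subseteq B\setminus J$ such that $(B\setminus Z)+i$ and
$J\cup Z$ are both independent.
\end{lemma}

\begin{proof}
If $B+i$ is independent, take $Z=\varnothing$. Otherwise let $K$ be the unique
circuit in $B+i$. The set $K-i$ spans $i$ and $J$ does not, so some $j\in K-i$
lies outside the span of $J$. Take $Z=\{j\}$.
\end{proof}

\subsection{The Ex-Ante Benchmark}\label{sec:exante}

Let $\cP_\cap$ consist of the vectors $\bx\in[0,1]^N$ whose restriction to each
$N_h$ is a convex combination of indicator vectors of sets in $\cI_h$. Each
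$W_i$ is assumed to have finite mean, and $F_i^{-1}$ is its quantile function.
The benchmark is
\[
  \EA:=\max_{\bx\in\cP_\cap}\sum_{i\in N}R_i(x_i),
  \qquad R_i(q):=\int_{1-q}^1F_i^{-1}(u)\,du .
\]
A loop of any $\cM_h$ has $x_i=0$ throughout $\cP_\cap$, so we delete all
loops. The distributions enter our algorithms only through the functions
\[
  e_i(s):=\E\pos{W_i-s},
\]
which are nonnegative, nonincreasing and $1$-Lipschitz. Both theorems use the
following weak-duality bound.

\begin{lemma}[Upper bound]\label{lem:upper}
Given vectors $\bt_h\in\R_{\ge0}^{N_h}$ for $h\in H$, define
\begin{equation}\label{eq:surplus}
  \tau_i:=\sum_{h\in H(i)}t_{h,i},\qquad p_i:=e_i(\tau_i).
\end{equation}
If $t_h(B)\le p(N_h)$ for all $h\in H$ and $B\in\cI_h$, then
$\EA\le(k+1)\,p(N)$.
\end{lemma}

\begin{proof}
Let $\bx\in\cP_\cap$. Integrating
$F_i^{-1}(u)\le\tau_i+\pos{F_i^{-1}(u)-\tau_i}$ over $[1-x_i,1]$ gives
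$R_i(x_i)\le x_i\tau_i+p_i$. Hence
\[
  \sum_{i\in N}R_i(x_i)
  \le p(N)+\sum_{h\in H}\sum_{i\in N_h}t_{h,i}x_i
  \le p(N)+\sum_{h\in H}p(N_h)\le(k+1)\,p(N).\qedhere
\]
\end{proof}

\section{Prophet Inequality: Outlining Our Approach}\label{sec:outline}

Consider first the choice of a single item. If the elements after $i$ are
worth $t$ to the optimal stopping rule, then $t$ is the right price for $i$,
and putting $i$ in front of them raises their worth to $t+e_i(t)$.

\paragraph{Planning backward.}
We run this recursion in all the matroids at once. Each matroid $\cM_h$ keeps
its own weights on the elements after $i$. Its planned price $t_{h,i}$ is the
weight it would have to give up to make room for $i$. The surplus $p_i$ is
computed at the sum of the planned prices, and $i$ receives the weight
$t_{h,i}+p_i$ in $\cM_h$. This raises the maximum weight of an independent set
by exactly $p_i$. That maximum therefore ends at $p(N_h)$, which is what
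Lemma~\ref{lem:upper} asks for.

\paragraph{Selling forward.}
Once some elements have been accepted, making room for $i$ becomes more
expensive. Suppose its price in $\cM_h$ has risen by $\delta$. This reduces the
expected utility of $i$ by at most $\min\{p_i,\delta\}$. We will see that these
amounts, summed over $i\in N_h$, are exactly the revenue of $\cM_h$. Revenue
thus makes up for all lost utility, and the algorithm earns at least $p(N)$.

\section{Prophet Inequality: Detailed Proofs}\label{sec:proofs}

Number the elements $1,\dots,n$ in order of arrival. Given weights
$\bw_h\in\R_{\ge0}^{N_h}$, define for $1\le i\le n+1$ and
$A\subseteq\{1,\dots,i-1\}$
\[
  f_{h,i}(A):=\max\bigl\{w_h(B):\
     B\subseteq N_h\cap\{i,\dots,n\},\ A_h\cup B\in\cI_h\bigr\},
\]
with $f_{h,i}(A)=-\infty$ if $A_h$ is dependent. For $i\in N_h$ and a feasible
set $A\subseteq\{1,\dots,i-1\}$, the \emph{price} of $i$ in $\cM_h$ is
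\[
  \pi_{h,i}(A):=f_{h,i+1}(A)-f_{h,i+1}(A+i)\in[0,\infty].
\]
It is infinite exactly when $A_h+i$ is dependent, and it depends only on the
weights of the elements after $i$.

\begin{lemma}[Prices]\label{lem:prices}
For $i\in N_h$ and every feasible $A\subseteq\{1,\dots,i-1\}$,
\begin{enumerate}
\item[(i)] $f_{h,i}(A)-f_{h,i+1}(A)=\pos{w_{h,i}-\pi_{h,i}(A)}$;
\item[(ii)] $\pi_{h,i}(A)\ge\pi_{h,i}(\varnothing)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An optimal $B$ either omits $i$ or contains it, so
$f_{h,i}(A)=\max\{f_{h,i+1}(A),\,w_{h,i}+f_{h,i+1}(A+i)\}$. This is (i).

For (ii) we may assume that $A_h+i$ is independent. Write $f:=f_{h,i+1}$, let
$B$ attain $f(\varnothing)$, and let $B'$ attain $f(A+i)$. Apply
Lemma~\ref{lem:exchange} with $J=A_h\cup B'$. Then $B'\cup Z$ is a candidate
for $f(A)$ and $B\setminus Z$ is a candidate for $f(\{i\})$, so
\[
  f(A)+f(\{i\})\ge w_h(B')+w_h(B)=f(A+i)+f(\varnothing).\qedhere
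\]
\end{proof}

\subsection{The algorithm}

Write $I_{<i}$ for the set accepted before $i$ arrives.

\begin{algorithm}[H]
\caption{Backward-induction prices}\label{alg:main}
\begin{algorithmic}[1]
\For{$i=n,\dots,1$}\Comment{before any value is revealed}
  \State $t_{h,i}\gets\pi_{h,i}(\varnothing)$ for each $h\in H(i)$
  \State Compute $\tau_i$ and $p_i$ from \eqref{eq:surplus}
  \State $w_{h,i}\gets t_{h,i}+p_i$ for each $h\in H(i)$
\EndFor
\For{$i=1,\dots,n$}\Comment{online}
  \State Accept $i$ if and only if $W_i>\sum_{h\in H(i)}\pi_{h,i}(I_{<i})$
\EndFor
\end{algorithmic}
\end{algorithm}

The numbers $t_{h,i}$ are finite because there are no loops. The output is
feasible because an element that would violate a constraint has infinite
price.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The benchmark.}
Lemma~\ref{lem:prices}(i) gives
$f_{h,i}(\varnothing)-f_{h,i+1}(\varnothing)=p_i$ for $i\in N_h$, and this
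difference is zero for $i\notin N_h$. Hence $f_{h,1}(\varnothing)=p(N_h)$.
Every $B\in\cI_h$ therefore has $t_h(B)\le w_h(B)\le p(N_h)$, and
Lemma~\ref{lem:upper} gives $\EA\le(k+1)\,p(N)$. It remains to show that
$\E[W(I)]\ge p(N)$.

\medskip\noindent\emph{Revenue.}
For $i\in N_h$ let $\delta_{h,i}:=\pi_{h,i}(I_{<i})-t_{h,i}$, which is
nonnegative by Lemma~\ref{lem:prices}(ii). Let
$\Rev_h:=\sum_{i\in I_h}\pi_{h,i}(I_{<i})$. Follow the quantity
$f_{h,i}(I_{<i})$ as $i$ runs from $1$ to $n+1$. It starts at $p(N_h)$, ends
at $0$, and changes only when an element $i\in N_h$ is processed. At such a
step it drops by $\pos{p_i-\delta_{h,i}}$, by Lemma~\ref{lem:prices}(i), and
by a further $\pi_{h,i}(I_{<i})$ if $i$ is accepted. So in every realization,
\begin{equation}\label{eq:revenue}
  \Rev_h=p(N_h)-\sum_{i\in N_h}\pos{p_i-\delta_{h,i}}
        =\sum_{i\in N_h}\min\{p_i,\delta_{h,i}\}.
\end{equation}

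\noindent\emph{Revenue plus utility.}
Put $\delta_i:=\sum_{h\in H(i)}\delta_{h,i}$, so that $i$ faces the total price
$\tau_i+\delta_i$. By the acceptance rule,
\[
  W(I)=\sum_{i\in N}\pos{W_i-\tau_i-\delta_i}+\sum_{h\in H}\Rev_h .
\]
Since $\delta_i$ is determined by $W_1,\dots,W_{i-1}$, it is independent of
$W_i$. Taking expectations and using \eqref{eq:revenue},
\[
  \E[W(I)]=\sum_{i\in N}\E\Bigl[\,e_i(\tau_i+\delta_i)
       +\sum_{h\in H(i)}\min\{p_i,\delta_{h,i}\}\Bigr].
\]
The expression in brackets is always at least $p_i$. This is clear if
$\delta_{h,i}\ge p_i$ for some $h$. Otherwise the expression equals
$e_i(\tau_i+\delta_i)+\delta_i$, which is at least $e_i(\tau_i)=p_i$ because
$e_i$ is $1$-Lipschitz. Thus $\E[W(I)]\ge p(N)\ge\EA/(k+1)$.

\medskip\noindent\emph{Running time.}
Each of the two passes computes at most $kn$ prices, and a price takes two runs
of the greedy algorithm. If all support points and probabilities are multiples
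of $1/D$, then all weights are multiples of $D^{-(n+1)}$ and are at most
$p(N)\le\sum_i\E[W_i]$. So the bit complexity is polynomial as well.
\end{proof}

\section{Prophet Inequality with a Hidden Order}\label{sec:hidden}

If the order is hidden, any element may come after any other, and we choose all
the planned prices at once. We minimize the potential of \cite{MNV26}, written
here for general distributions:
\[
  \Psi\bigl((\bt_h)_{h\in H}\bigr):=
  \frac12\sum_{h\in H}\max_{B\in\cI_h}\sum_{i\in B}t_{h,i}^2
  -\sum_{i\in N}\int_0^{\tau_i}e_i(s)\,ds,
  \qquad \bt_h\in\R_{\ge0}^{N_h}.
\]
This function is convex and continuous. As there are no loops, the first term
grows quadratically, while the second is at most linear, so a minimizer exists.
Fix one, define $\tau_i$ and $p_i$ by \eqref{eq:surplus}, and let $\cB_h$ be
the family of sets in $\cI_h$ of maximum $\bt_h$-weight.

Call an arriving element $i$ \emph{available} if, for every $h\in H(i)$, the
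set $(I_{<i})_h+i$ is contained in a member of $\cB_h$. The algorithm accepts
$i$ if it is available and $W_i>\tau_i$. Thus $I_h$ is always contained in a
member of $\cB_h$, and $I$ is feasible.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
By the greedy theorem, an independent set has maximum weight exactly when it
contains a basis of $\{i:t_{h,i}>\theta\}$ for every $\theta\ge0$. Hence
$\cB_h$ is also the family of maximizers in the definition of $\Psi$. If
$\bt_h+\varepsilon\bz\ge0$ for small $\varepsilon>0$, the one-sided derivative
of $\Psi$ in this direction is nonnegative. That is,
\begin{equation}\label{eq:derivative}
  \sum_{i\in N_h}p_iz_i\le\sum_{i\in B}t_{h,i}z_i
  \qquad\text{for some }B\in\cB_h .
\end{equation}

\noindent\emph{The benchmark.}
Take $z_i=-1$ where $t_{h,i}>0$ and $z_i=0$ elsewhere. This shows that the
maximum $\bt_h$-weight is at most $p(N_h)$, so $\EA\le(k+1)\,p(N)$ by
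Lemma~\ref{lem:upper}.

\medskip\noindent\emph{The reward.}
Fix a realization. Let $C_h$ be the set of $i\in N_h$ for which $I_h+i$ is
contained in no member of $\cB_h$. Every unavailable element lies in some
$C_h$. Taking $\bz$ to be the indicator of $C_h$ in \eqref{eq:derivative}
gives $B\in\cB_h$ with $p(C_h)\le t_h(B\cap C_h)$.

Choose $B'\in\cB_h$ containing $I_h$, with $|B'\setminus B|$ as small as
possible. Suppose that some $i\in B'$ lies outside $B\cup I_h$.
Lemma~\ref{lem:exchange} with $J=B'-i$ gives two independent sets of total
weight $t_h(B)+t_h(B')$, so both are in $\cB_h$. One of them, $J\cup Z$,
contradicts the choice of $B'$. Hence $B'\subseteq B\cup I_h$. Also $B'$ is
disjoint from $C_h$, so $t_h(B)=t_h(B')\le t_h(B\setminus C_h)+t_h(I_h)$. It
follows that $p(C_h)\le t_h(I_h)$. The availability of $i$ is independent of
$W_i$, and therefore
\[
  \E[W(I)]=\E\Bigl[\tau(I)+\sum_{i\text{ available}}p_i\Bigr]
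  \ge p(N)+\sum_{h\in H}\E\bigl[t_h(I_h)-p(C_h)\bigr]\ge p(N).
\]

\noindent\emph{Running time.}
The greedy algorithm tests availability and computes the value and a
subgradient of $\Psi$. For rational finite supports, we find an exact minimizer
as follows. We may restrict to the box in which no coordinate exceeds the
largest support point. Cover this box by closed cells, each fixing the order of
the coordinates of every $\bt_h$ and the position of every $\tau_i$ among the
support points of $W_i$. On a cell, minimizing $\Psi$ is a convex quadratic
program of polynomial size. Such a program has a rational optimum of polynomial
size, which can be found in polynomial time \cite{KTK80}. So distinct cell
minima differ by at least $2^{-L}$, where $L$ is polynomial in the input size.
The ellipsoid method \cite{GLS88} finds a point of the box where $\Psi$ exceeds
its minimum by less than $2^{-L}$. Any cell containing this point contains a
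global minimizer, and we solve the program of one such cell.
\end{proof}

For distributions given through their quantiles, the reduction of
\cite[Lemma~3.3]{LS18} leads to two-point distributions, just as it does in
\cite{MNV26}.

\section{Conclusion}

For a fixed order, the $\frac1{k+1}$ prophet inequality for matchoids follows
from running the optimal-stopping recursion in every matroid with a shared
increment. We do not know whether a hidden order can be handled with the same
ratio by greedy computations alone.

The argument also says something when the values $v_i$ are deterministic. The
backward pass is then the local-ratio algorithm of \cite{GJS23}, in its version
without a memory bound, and the forward pass extracts a feasible set of value
at least $p(N)$ from the elements with $p_i>0$. Since
$v_i\le\sum_{h\in H(i)}w_{h,i}$, every feasible set has value at most
$k\,p(N)$. This extends the $2$-approximation guarantee of that version to a
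$k$-approximation for every $k$.

\section{AI disclosure}

This paper, including its proofs, was written by an AI system (Claude). It has
not been refereed or formally verified.

\appendix

\section{Contention Resolution}\label{sec:ocrs}

Let each element $i$ be \emph{active} independently with probability $x_i$. An
OCRS learns at each arrival whether the element is active, and it selects a
feasible set of active elements online. It is \emph{$\alpha$-selectable} if it
selects each $i$ with probability at least $\alpha x_i$. The following argument
is due to Lee and Singla \cite{LS18}.

\begin{proof}[Proof of Corollary~\ref{cor:ocrs}]
There are finitely many deterministic schemes for the given order. Let $K$ be
the convex hull of their vectors of selection probabilities. Given $\bv\ge0$,
run Algorithm~\ref{alg:main} with $W_i=v_i$ for active $i$ and $W_i=0$
otherwise. Prices are nonnegative, so only active elements are accepted.
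Moreover $\EA\ge\sum_iR_i(x_i)=\bv\cdot\bx$. By Theorem~\ref{thm:main}, some
$\bq\in K$ satisfies $\bv\cdot\bq\ge\bv\cdot\bx/(k+1)$.

If $K$ were disjoint from $\bx/(k+1)+\R_{\ge0}^N$, a hyperplane strictly
separating the two sets would have a normal $\bv\ge0$ for which this fails. So
some point of $K$ dominates $\bx/(k+1)$, and the corresponding mixture of
deterministic schemes is $\frac1{k+1}$-selectable.
\end{proof}

\end{document}
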